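\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}\newcommand{\bs}{\backslash}\newcommand{\one}{\mathbf 1}
\newcommand{\T}{^{\mathsf t}}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\M}{M}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
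\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Primitive rational points on expanding horospheres:\\
secondary terms and the exact exponent for prime moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
El-Baz, Lee and Str\"ombergsson showed that the primitive rational points of denominator $q$ on an expanding $dn$-dimensional horosphere in $\SL_{d+n}(\Z)\bs\SL_{d+n}(\R)$ equidistribute with error $q^{-\min(n,d-n)/2+\ve}$, for $n<d$ and $d\ge3$. We prove a smaller bound which depends on the divisors of $q$, and we extract a secondary term. For prime $q$, $d\ge4$ and $2\le n<d$ we find the best possible exponent. It is $n(d-1)/d$ if $n<d/2$ and $n-1$ if $n=d/2$. If $n>d/2$ it is a linear function of the supremum of the real parts of the zeros of the Riemann zeta function. For $n=1$ we find the best exponent valid for almost all primes.
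\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup}
Fix integers $1\le n<d$ and put $n_*=\min(n,d-n)$. Let $\Gamma=\SL_{d+n}(\Z)$ and
\[
n_+(V)=\begin{pmatrix}I_d&V\\0&I_n\end{pmatrix},\quad
D(q)=\begin{pmatrix}q^{-n/d}I_d&0\\0&qI_n\end{pmatrix},\quad
\mathrm H=\left\{\begin{pmatrix}g&0\\ \xi&I_n\end{pmatrix}:g\in\SL_d(\R),\ \xi\in\M_{n\times d}(\R)\right\}.
\]
Let $\cR_q$ be the set of $R\in\M_{d\times n}(\Z/q\Z)$ whose rows generate $(\Z/q\Z)^n$. The points $\Gamma n_+(R/q)D(q)$ with $R\in\cR_q$ are the \emph{primitive rational points} of denominator $q$. They lie in $\Gamma\bs\Gamma\mathrm H$ \cite[Lemma 1.1]{ELS}. For a function $f$ on $\M_{d\times n}(\R/\Z)\times\Gamma\bs\Gamma\mathrm H$ put
\[
\cA_q(f)=\frac1{\#\cR_q}\sum_{R\in\cR_q}f\bigl(R/q,\,\Gamma n_+(R/q)D(q)\bigr),
\]
and let $I(f)$ be the integral of $f$ against the invariant probability measure. Einsiedler, Mozes, Shah and Shapira \cite{EMSS} proved Marklof's conjecture that $\cA_q(f)\to I(f)$ for bounded continuous $f$.

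Let $S_{p,k}(f)$ be the sum of the $L^p$ norms of the derivatives $\cD f$, where $\cD$ runs over the monomials of order at most $k$ in a fixed basis of the Lie algebra. Write $S_k=S_{\infty,k}$ and
\[
\cE_k(q)=\sup\{|\cA_q(f)-I(f)|: f\in \mathrm C^k,\ S_k(f)\le1\}.
\]
For $d\ge3$ and $k$ large, the main theorem of El-Baz, Lee and Str\"ombergsson \cite[Theorem 1.2]{ELS} gives
\begin{equation}\label{old}
\cE_k(q)\ll q^{-n_*/2+\ve}.
\end{equation}

\subsection{Informal statement of the main results}
We show that the size of $\cE_k(q)$ depends on the arithmetic of $q$. Each divisor $\ell$ of $q$ contributes a secondary term, which is largest when $\ell$ is near $q^{n/d}$. For primes these terms are small, and the exponent in \eqref{old} can be almost doubled when $d$ is large. We determine the exact exponent for primes.

\subsection{Formal statement of the main results}
Let $\Theta\in[\frac12,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$. Put $\Theta'=\Theta$, except that $\Theta'=\frac12(1+\Theta)$ if $(d,n)=(5,3)$. Put $\theta_*=\frac7{64}$ if $d=4$ or $|2n-d|=1$, and $\theta_*=0$ otherwise. Thus $\theta_*<n_*/(2d)$. Define
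\[
\Delta(q)=q^{-n(d-n)/d}\max_{\ell\mid q}\ \min\Bigl\{\Bigl(\frac{\ell}{q^{n/d}}\Bigr)^{n-\Theta'},\Bigl(\frac{q^{n/d}}{\ell}\Bigr)^{d-n-\Theta'}\Bigr\},
\qquad
\eta=\begin{cases}n(d-1)/d&(2n<d),\\ n-1&(2n=d),\\ d-n-\theta_*&(2n>d).\end{cases}
\]
Taking $\ell=1$ and $\ell=q$ we see that
\begin{equation}\label{Delta}
q^{-n_*(1-\Theta'/d)}\le\Delta(q)\le q^{-n(d-n)/d},
\end{equation}
with equality on the left for prime $q$. Let $\varrho_q(\ell)$ be the proportion of $R\in\cR_q$ whose first row has order $\ell$.

\begin{theorem}\label{thmA}
Let $d\ge4$. There is $k=k(d)$ such that for all $q\ge1$ and $\ve>0$,
\begin{equation}\label{mainbound}
\cE_k(q)\ll_{d,\ve}q^{\ve}\bigl(\Delta(q)+q^{-\eta}\bigr).
\end{equation}
If $2n\ne d+1$, then for each $f\in\mathrm C^k$ with $S_k(f)\le 1$ there is a continuous function $W_f$, independent of $q$, such that $W_f(y)\ll_{d,\ve}\min(y^{\Theta+\ve},y^{d-\Theta-\ve})$ for all $y>0$ and small $\ve$, and
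\begin{equation}\label{expansion}
\cA_q(f)=I(f)+\sum_{\ell\mid q}\varrho_q(\ell)\,W_f\bigl(q^{n/d}/\ell\bigr)+O_{d,\ve}(q^{-\eta+\ve}).
\end{equation}
For $d=3$ we have $\cE_k(q)\ll_\ve q^{-9/14+\ve}$ with an absolute $k$.
\end{theorem}

Call a set of primes \emph{thin} if, for some $\delta>0$, it has $O(P^{1-\delta})$ elements up to $P$.

\begin{theorem}\label{thmB}
Let $d\ge4$, let $k$ be as in Theorem \ref{thmA}, and put
\[
\vartheta^*=\begin{cases}
1-\Theta/d&(n=1),\\
n(d-1)/d&(2\le n<d/2),\\
n-1&(n=d/2),\\
(d-n)(1-\Theta'/d)&(d/2<n<d).\end{cases}
\]
\begin{enumerate}
\item[(a)] Let $\ve>0$. If $n\ge2$, then $\cE_k(p)\ll_{d,\ve}p^{-\vartheta^*+\ve}$ for all primes $p$. If $n=1$, the same bound holds for all primes outside a thin set depending on $\ve$.
\item[(b)] Let $\vartheta>\vartheta^*$ and let $\mathcal T$ be a thin set. There is a smooth $f$, with all derivatives bounded, such that $p^{\vartheta}(\cA_p(f)-I(f))$ is unbounded on the primes $p\notin\mathcal T$.
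\end{enumerate}
\end{theorem}

Both theorems are unconditional. For example, when $(d,n)=(10,4)$ the exponent in \eqref{old} is $2$, and the exact exponent for primes is $18/5$.

\subsection{Discussion of the results and layout of the proof}
Effective results for $n=1$ were first obtained by Lee and Marklof \cite{LM} and by El-Baz, Huang and Lee \cite{EHL}. For $d\ge3$, the best earlier bound that we know of is \eqref{old}. Its proof splits $\cA_q(f)$ into an average over a Hecke orbit and a sum of matrix Kloosterman sums. We use the same splitting (Section \ref{secF}) and improve both parts.

The exponent $n_*/2$ comes from the operator norm bound of Clozel, Oh and Ullmo \cite{COU}. In Section \ref{secH} we remove one or two families of degenerate Eisenstein series, and bound the operator on the rest of the spectrum. Treating the parts of the spectrum separately follows Jana and Kamber \cite{JK}. On the Eisenstein families we shift contours until we meet the zeros of $\zeta$. Links between the Riemann hypothesis and the equidistribution of horocycles go back to Zagier \cite{Za}.

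The individual bounds for matrix Kloosterman sums used in \cite{ELS}, which build on Erd\'elyi and T\'oth \cite{ET}, give the exponent $n-1$ when $n\ge2$. This is not enough when $2n<d$. In Section \ref{secK} we use a mean square bound instead. It handles all frequencies except pairs of rank one. For those, in Section \ref{secR}, we fix a coordinate $h$ of the frequency. The remaining sum is an equidistribution problem of the original type with modulus $h$ in dimension $d-1$, and we treat it with the tools of \cite{LM,EHL}. Sections \ref{secP} and \ref{secO} prove the upper and lower bounds.

Several questions remain open here. For $n=1$ we do not reach $\vartheta^*$ at every prime: the proof leads to incomplete Kloosterman sums of length about $p^{1/d}$, which we control only on average over $p$. For $d=3$ our exponent is limited by the available bounds towards the Ramanujan conjecture. We do not improve \cite{ELS} for $d=2$ or $n=d$, and we do not claim that \eqref{mainbound} is sharp for each composite $q$. Finally, we use more derivatives than \cite{ELS} and have not optimized $k$.

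\subsection{Consequences}
By \eqref{Delta}, the worst case of \eqref{mainbound} is $q^{-n(d-n)/d+\ve}$. The dependence on the divisors is real. Suppose that $2\le n<d/2$, and let $q=p_1p_2\to\infty$ with primes satisfying $q^{n/d}/p_1\to y>0$. Then \eqref{expansion} gives
\[
q^{n(d-n)/d}(\cA_q(f)-I(f))\to y^{-n}W_f(y).
\]
Theorem \ref{thmB} also yields the following criterion.

\begin{corollary}
Let $d\ge4$, $d/2<n<d$ and $(d,n)\ne(5,3)$. The Riemann hypothesis is true if and only if $\cE_k(p)\ll_\ve p^{-(d-n)(1-1/(2d))+\ve}$ for all primes $p$ and all $\ve>0$.
\end{corollary}

The bound $\Theta\le7/8$ is proved in the recent preprint \cite{OAI}. It may be inserted in both theorems, but we do not use it.

\section{Fourier analysis on $\Gamma\bs\Gamma\mathrm H$}\label{secF}
From now on $d\ge3$. Implied constants may depend on $d$ and $\ve$, exponents written $O(1)$ depend only on $d$, and $k$ is large in terms of $d$. We write $e(x)=e^{2\pi ix}$ and $e_q(x)=e(x/q)$. The symbol $\E$ denotes an average over a finite set, and $\E_R$ is taken over $\cR_q$. The density of $\cR_q$ in $\M_{d\times n}(\Z/q\Z)$ is $\gg1$ \cite[Section 2]{ELS}. Put
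\[
B=q^{1-n/d}.
\]
Let $X_d$ be the space of lattices of covolume one in $\R^d$, with its invariant probability measure.

A point of $\Gamma\bs\Gamma\mathrm H$ is a pair $(L,\xi)$, where $L=\Z^dg\in X_d$ and the rows of $\xi$ are taken modulo $L$. Vectors of the dual lattice $L^*$ are written as columns. Then
\[
f(T;L,\xi)=\sum_{N\in\M_{d\times n}(\Z)}\ \sum_{W\in(L^*)^n}f_N(L^*,W)\,e\bigl(\tr(N\T T)+\tr(\xi W)\bigr).
\]
Let $\cD$ be a monomial of order $j$ in $\mathfrak{sl}_d$, acting on the pairs $(L^*,W)$. Integration by parts gives
\begin{equation}\label{decay}
\cD f_N(L^*,W)\ll_{j,A} S_{j+A}(f)\,(1+\|N\|+\|W\|)^{-A}.
\end{equation}

For $R\in\cR_q$ put $L_R=\{x\in\Z^d:xR\equiv0\bmod q\}$ and $\Lambda_R=R\Z^n+q\Z^d$, and choose an integer matrix $C_R$ with $C_RR\equiv I_n\bmod q$. The rational point attached to $R$ is $(q^{-n/d}L_R,q^{-n/d}C_R)$; see \cite[Section 8.1]{ELS}. The dual of $q^{-n/d}L_R$ is $\Lambda_R/B$. Let $\E_\Lambda$ denote the average over the lattices $\Lambda_R$. For $M\in\Lambda^n$ define
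\[
K_N(\Lambda,M)=\E_{R:\,\Lambda_R=\Lambda}\ e_q\bigl(\tr(N\T R)+\tr(C_RM)\bigr),\qquad
\Sigma_N(F)=\E_\Lambda\sum_{0\ne M\in\Lambda^n}F(\Lambda,M)K_N(\Lambda,M).
\]
Here $K_N$ is a normalized matrix Kloosterman sum. With $F_N(\Lambda,M)=f_N(\Lambda/B,M/B)$ we obtain
\begin{equation}\label{split}
\cA_q(f)=T_q\Phi(\Z^d)+E_1+E_2,\qquad \Phi(L)=f_0(L^*,0),\qquad E_2=\sum_N\Sigma_N(F_N).
\end{equation}
The term $E_1$ collects the frequencies with $M=0$ and $N\ne0$. The Hecke operator $T_q$ averages over the lattices $q^{-n/d}L'$, where $L'\subset L$ and $L/L'\cong(\Z/q\Z)^n$. We have $\int\Phi=I(f)$ and $S_k(\Phi)\ll S_k(f)$. By \cite[Sections 7.4 and 7.5]{ELS},
\begin{equation}\label{E12}
E_1\ll S_k(f)q^{-n+\ve},\qquad\text{and}\qquad E_2\ll S_k(f)q^{-n+1+\ve}\quad\text{if }n\ge2.
\end{equation}
For a prime $p$ put
\[
\cK(p)=\max_{a\ge1}\ \max_{1\le x\le p^{1/3}}\ \frac1{a\sqrt x}\Bigl|\sum_{1\le t\le x}e_p(a\bar t)\Bigr|\ \ge1,
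\]
where $a$ is an integer and $\bar t$ is the inverse of $t$ modulo $p$.

\begin{proposition}\label{propE2}
If $2n<d$, then $E_2\ll S_k(f)q^{-n(d-1)/d+\ve}$. If $n=1$, $d\ge4$ and $q=p$ is prime, then $E_2\ll S_k(f)\cK(p)p^{-1+1/(2d)+\ve}$.
\end{proposition}

This is proved in Sections \ref{secK} and \ref{secR}. We make a first reduction here. For $\gamma\in\GL_d(\Z/q\Z)$ and $\delta\in\GL_n(\Z/q\Z)$, the substitution $R\mapsto\gamma R\delta^{-1}$ gives
\begin{equation}\label{sym}
K_N(\gamma\Lambda,\gamma M\delta^{-1})=K_{N'}(\Lambda,M),\qquad N'=\gamma\T N(\delta^{-1})\T.
\end{equation}
We can make $N'$ diagonal with $\gamma\in\GL_d(\Z)$ and $\delta\in\GL_n(\Z)$ of size $(1+\|N\|)^{O(1)}$.\footnote{Split off the integer kernel of $N$ and divide by the content. If $D\neq0$ is a maximal minor, the Chinese remainder theorem gives a primitive $v$, with entries at most $|D|$, such that $Nv$ is primitive. Complete $v$ and $Nv$ to bases, clear the first row, and repeat.}
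Write $A\lessapprox A'$ for $A\ll q^\ve(1+\|N\|)^{O(1)}A'$. By \eqref{decay}, powers of $\|N\|$ are harmless. So it suffices to bound $\Sigma_N(F)$, in the sense of $\lessapprox$, under two assumptions:
\begin{itemize}
\item $N$ has positive diagonal entries $\nu_1,\dots,\nu_{r'}$, where $0\le r'\le n$, and all its other entries vanish;
\item for a large constant $k_1=k_1(d)$ and all $\cD$ of order at most $k_1$,
\begin{equation}\label{adm}
|\cD F(\Lambda,M)|\le(1+\|M\|/B)^{-k_1}.
\end{equation}
\end{itemize}

The next lemma is a form of the positivity argument in \cite[Section 7.5]{ELS}. It holds for every $d\ge2$.

\begin{lemma}\label{pos}
Let $\mu$ be a finitely supported probability measure on $X_d$ which is invariant under the linear action of $\SL_d(\Z)$ on $\R^d$. Then $\int|\Psi|\,d\mu\ll S_{1,d^2}(\Psi)$ for all $\Psi\in\mathrm C^{d^2}(X_d)$. Moreover,
\begin{enumerate}
\item[(a)] $\int\sum_{0\ne v\in L}\psi(v)\,d\mu(L)\ll\int_{\R^d}\psi$ if $\psi\ge0$ is radial and nonincreasing;
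\item[(b)] $\int\#\{v\in L:|v|\le Q\}^n\,d\mu(L)\ll Q^{dn}$ if $n<d$ and $Q\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega\subset\SL_d(\R)$ be a small ball around the identity. Sobolev's inequality gives $|\Psi(L)|\ll\sum_\cD\int_\Omega|\cD\Psi(wL)|\,dw$. The function $w\mapsto\int|\cD\Psi(wL)|\,d\mu(L)$ is right $\SL_d(\Z)$-invariant. Its integral over $\SL_d(\R)/\SL_d(\Z)$ is $\|\cD\Psi\|_1$, by uniqueness of the invariant measure. This proves the first claim.

In (a) we may assume that $\psi$ is the indicator function of a ball. Take a smooth majorant and use Siegel's mean value theorem. In (b), the number of lattice points in the ball of radius $Q$ is $O(Q^d)$ times the number in the unit ball. The latter number has a finite $n$th moment on $X_d$ \cite[Theorem 2]{Sc58}, and we again take a smooth majorant.
\end{proof}

\section{Effective equidistribution of Hecke points}\label{secH}

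\subsection{The spectrum}
We recall the results of Langlands \cite{La} and M\oe glin and Waldspurger \cite{MW}. The space $L^2(X_d)$ is an orthogonal sum of subspaces, invariant under $\SL_d(\R)$ and the Hecke operators. They are indexed by collections of pairs $(\pi_i,b_i)$, where $\pi_i$ is a unitary cuspidal automorphic representation of $\GL_{a_i}$ over $\mathbb Q$ and $\sum a_ib_i=d$. Each subspace is a direct integral of representations whose Satake parameters at $p$ form \emph{segments}
\[
\alpha p^{(b_i-1)/2},\ \alpha p^{(b_i-3)/2},\ \dots,\ \alpha p^{-(b_i-1)/2}.
\]
Here $\alpha$ runs over the Satake parameters of a twist of $\pi_i$ by a unitary power of $|\det|$. We call $b_i$ the length and $\beta=\log_p|\alpha|$ the centre of the segment. Segments with $\beta\ne0$ occur in pairs, with equal lengths and opposite centres. We have $\beta=0$ if $a_i=1$. By \cite{KS}, $|\beta|\le\frac7{64}$ if $a_i=2$ and $|\beta|\le\frac5{14}$ if $a_i=3$. In all cases $|\beta|\le\frac12-\frac1{d^2+1}$ by \cite{LRS}.

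For $r=1,2$ let $\cH_r$ be the sum of the subspaces with exactly two segments, of lengths $r$ and $d-r$. If $d=3$ we put $\cH_2=0$ instead. Write
\[
L^2(X_d)=\C\oplus\cH_1\oplus\cH_2\oplus\cH',
\]
and let $P_1,P_2,P'$ be the projections onto the last three summands.

\begin{lemma}\label{norms}
The norm of $T_q$ satisfies the following bounds.
\begin{enumerate}
\item[(a)] If $d=3$, it is $\ll q^{-9/14+\ve}$ on $\cH'$.
\item[(b)] If $d\ge4$ and $2n\ne d$, it is $\ll q^{-n_*+\theta_*+\ve}$ on $\cH'$. The same holds on $\cH_2$ if $|2n-d|\ge2$.
\item[(c)] If $d=2n$, it is $\ll q^{-n+1-\delta}$ on $\cH'$ for some $\delta=\delta(d)>0$, and $\ll q^{-n+1+\ve}$ on $\cH_2$. Moreover $p^{n-1}T_p$ tends in norm to the identity on $\cH_2$ as $p\to\infty$ through primes.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p^{x_1}\ge\dots\ge p^{x_d}$ be the absolute values of the Satake parameters $\alpha_1,\dots,\alpha_d$. Then $x_{d+1-i}=-x_i$. Put
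\[
\sigma_j=\sum_{i\le j}\Bigl(\frac{d+1}2-i-x_i\Bigr),\qquad\text{so that }\sigma_n=\sigma_{n_*}.
\]
By \cite[Chapter V]{Mac}, the eigenvalue of $T_{p^a}$ is $p^{-an(d-n)/2}$ times a combination of monomials $\alpha^\mu$ with $0\le\mu_i\le a$ and $\sum\mu_i=an$ (or of their inverses). The coefficients are nonnegative and have sum $(1+a)^{O(1)}$. So the eigenvalue is $\ll(1+a)^{O(1)}p^{-a\sigma_{n_*}}$. Since $T_q$ is multiplicative in $q$, it suffices to bound $\sigma_{n_*}$ from below. For $d=3$ we have $\sigma_1=1-x_1\ge\frac9{14}$ on $\cH'$. Assume from now on that $d\ge4$.

\emph{Case 1: some segment has length $d-2$.} If $d=4$ and there are two such segments, then $x_1,x_2=\frac12\pm\beta$ with $0\le\beta\le\frac7{64}$. Hence $\sigma_1\ge1-\frac7{64}$ and $\sigma_2=1$. Otherwise the long segment has centre $0$, and the other two exponents are $\pm y$, where $y=\frac12$ on $\cH_2$ and $0\le y\le\frac7{64}$ on $\cH'$. Then $\sigma_j=j$ for $j\le\frac d2-1$. Also $\sigma_j=j-y$ for $j=\frac{d-1}2$, and $\sigma_j=j-\frac12-y$ for $j=\frac d2$. These are the required bounds.

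Now let $d=2n$ and consider $\cH_2$. The eigenvalue of $T_p$ is $(1+O(1/p))p^{-n^2/2}$ times the $n$th elementary symmetric function of the $\alpha_i$. Its largest monomial is $p^{(n-1)^2/2+1/2}$. It carries no phase, because the central character is trivial and every unramified Hecke character of $\mathbb Q$ of finite order is trivial. The other monomials are smaller by a factor $O(p^{-25/32})$. This proves the last claim of (c).

\emph{Case 2: all segments have length at most $d-3$.} Let $t\in\frac12\Z$, $t>0$. A segment of length $b$ and centre $0$ has at most $(b/2-t)^+$ exponents above $t$. A pair of length $b$ with opposite nonzero centres has $(b-2t)^+$ such exponents. According to whether one or several segments have $b>2t$, we obtain
\[
\#\{i:x_i>t\}\le\max\Bigl(\frac{d-3}2-t,\ \frac d2-2t,\ 0\Bigr).
\]
It follows that $x_i\le\frac{d-1}2-i$ for $i\le\frac{d-3}2$. It also follows that $x_{d/2-1}\le1$ for even $d$, that $x_{(d-1)/2}\le\frac12$ for odd $d$, and that $x_1\le\frac d2-2$ for $d\ge7$. Hence $\sigma_j\ge j$ for all $j<d/2$ when $d\ge7$.

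This conclusion holds for smaller $d$ too. For $d=4$ we have $x_1<\frac12$. For $d=5,6$ we still need $x_1+x_2\le d-4$. If $x_1>\frac d2-2$, then $x_1$ and $x_2$ come from a pair of segments of length $d-3$, and $x_1+x_2=d-4$.

Finally let $j=d/2$. If some segment has odd length, then $x_j\le\frac12-\frac1{d^2+1}$, and so $\sigma_j\ge j-1+\frac1{d^2+1}$. If all lengths $b$ are even, then they are at most $d-4$, and $\sigma_j=\frac18(d^2-\sum b^2)\ge j$.
\end{proof}

\subsection{Degenerate Eisenstein series}
Let $r\in\{1,2\}$ with $2r<d$. For a smooth function $\varphi$ on the Grassmannian of $r$-planes in $\R^d$, put
\[
E_r(L,\varphi,s)=\sum_P\varphi(\R P)\,(\det P)^{-s}\qquad(\re s>d).
\]
The sum is over the primitive subgroups $P\subset L$ of rank $r$, and $\det P$ is the covolume. We need the continuation of $E_r$ with bounds in $L^1$. Removing the singular terms by a differential operator is a classical device of Maass and Selberg; see \cite{Maa}.

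\begin{lemma}\label{cont}
The function $Z(L,s)=E_r(L,\varphi,s)\prod_{j=0}^{r-1}(s-d+j)\zeta(s-j)$ is entire in $s$. For every $i\ge0$ there is $i'=i'(d,i)$ such that
\[
S_{1,i}(Z(\cdot,s))\ll_i(1+|s|)^{i'}\|\varphi\|_{\mathrm C^{i'}}\qquad(\ve\le\re s\le d-\ve).
\]
\end{lemma}
\begin{proof}
For a smooth function $\psi$ supported in a compact set of real $r\times d$ matrices of rank $r$, put
\[
J(\psi,s)=\int_{\GL_r(\R)/\GL_r(\Z)}\sum_{X\in L^r}\psi(aX)\,|\det a|^s\,da.
\]
Fix a smooth function $\beta$ of compact support on the positive definite matrices, with $\int_{\GL_r(\R)}\beta(aa\T)\,da=1$. Put $\psi_s(X)=\beta(XX\T)\det(XX\T)^{-s/2}\varphi(\R^rX)$. Unfolding gives
\[
J(\psi_s,s)=E_r(L,\varphi,s)\prod_{j=0}^{r-1}\zeta(s-j).
\]
Now set
\[
\psi^\sharp(X)=\det(\partial/\partial b)\Bigl[|\det b|^{-d}\psi\bigl((b\T)^{-1}X\bigr)\Bigr]_{b=I_r}.
\]
Applying $J(\cdot,s)$ to the function in brackets gives $|\det b|^{s-d}J(\psi,s)$. At $b=I_r$ we have Cayley's identity $\det(\partial/\partial b)(\det b)^z=z(z+1)\cdots(z+r-1)$. Hence $J(\psi_s^\sharp,s)=Z(L,s)$.

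The Fourier transform of $\psi^\sharp$ is $\det(\partial/\partial b)\widehat\psi(bY)|_{b=I_r}$, which vanishes when $\rank Y<r$. Poisson summation therefore gives
\[
\sum_{X\in L^r,\ \rank X=r}\psi^\sharp(aX)=|\det a|^{-d}\sum_{Y\in(L^*)^r,\ \rank Y=r}\widehat{\psi^\sharp}\bigl((a\T)^{-1}Y\bigr),
\]
where the rows of $Y$ lie in $L^*$. Use the left side for $|\det a|\ge1$ and the right side for $|\det a|\le1$. The first integral converges absolutely for large $\re s$, and the second for large $-\re s$. So both converge for all $s$, and $Z$ is entire.

By the mean value formula for linearly independent $r$-tuples \cite{Ro}, the two sides have $L^1(X_d)$ norms at most $|\det a|^{-d}\|\psi^\sharp\|_1$ and $\|\widehat{\psi^\sharp}\|_1$ respectively. This proves the bound for $i=0$. Derivatives in $L$ are obtained by differentiating $\psi_s$.
\end{proof}

Let $\iota_r(R)$ be the order of the subgroup of $(\Z/q\Z)^n$ generated by the first $r$ rows of $R$.

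\begin{proposition}\label{eis}
Fix $L_0\in X_d$ and $r\in\{1,2\}$ with $2r<d$, and let $S_k(\Phi)<\infty$. There is a function $G_r(s)$, independent of $q$ and holomorphic in the strip
\begin{equation}\label{strip}
r-1+\Theta<\re s<d-r+1-\Theta,
\end{equation}
such that
\[
T_qP_r\Phi(L_0)=\E_R\,W_r\bigl(q^{rn/d}/\iota_r(R)\bigr),\qquad W_r(y)=\frac1{2\pi i}\int_{\re s=d/2}G_r(s)y^s\,ds.
\]
For each real $\sigma$ in this strip, $|W_r(y)|+|yW_r'(y)|\ll_{\sigma,L_0}S_k(\Phi)y^\sigma$.
\end{proposition}
\begin{proof}
Let $\varphi$ run over an orthonormal basis of real Laplace eigenfunctions on the Grassmannian, with eigenvalues $\mu_\varphi$. Langlands' formula for the projection $P_r$ states that $P_r\Phi(L_0)=\frac1{2\pi i}\int_{\re s=d/2}G_r(s)\,ds$, where
\begin{equation}\label{Gr}
G_r(s)=c_r\sum_\varphi E_r(L_0,\varphi,s)\int_{X_d}\Phi(L)E_r(L,\varphi,d-s)\,dL
\end{equation}
and $c_r>0$. The formula passes from compactly supported to bounded $\Phi$ by dominated convergence, since the series are integrable by Lemma \ref{cont}.

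We have $1/\zeta(s)\ll1+|s|$ for $\re s\ge\Theta+\ve$; see the proof of \cite[Theorem 14.2]{Ti}. So Lemma \ref{cont} and Sobolev's inequality show that both factors in \eqref{Gr} are holomorphic in \eqref{strip}. On closed substrips they grow at most polynomially in $|s|$ and $\mu_\varphi$.

The Casimir operators of $\SL_d(\R)$ and $\SO(d)$ act on $E_r(\cdot,\varphi,d-s)$ by fixed nonzero multiples of $s(s-d)$ and $\mu_\varphi$. Move powers of these operators onto $\Phi$. This is legitimate because all the derivatives of $E_r$ are integrable. For large $k$ we get $G_r(s)\ll S_k(\Phi)(1+|s|)^{-3}$ on closed substrips, locally uniformly in $L_0$. Shifting the contour gives the bounds for $W_r$.

The primitive subgroups of $L'\subset L$ are the groups $P\cap L'$. As $L'$ varies in the definition of $T_q$, the index $[P:P\cap L']$ has the same distribution as $\iota_r(R)$. So $E_r(\cdot,\varphi,s)$ is an eigenfunction of $T_q$ with eigenvalue $\E_R(q^{rn/d}/\iota_r(R))^s$. This completes the proof.
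\end{proof}

\section{Matrix Kloosterman sums on average}\label{secK}
In this section and the next, $2n<d$ and $N$ is diagonal of rank $r'$. For $j=0,1,2$ put
\[
\kappa_j(M)=\E_\Lambda\one_{M\in\Lambda^n}|K_N(\Lambda,M)|^j.
\]
This depends only on $M$ modulo $q$. For a primitive subgroup $U\subset\Z^n$ of rank $r$, let $\cM_U$ be the set of $d\times n$ matrices modulo $q$ whose rows lie in $U/qU$.

\begin{lemma}\label{ms}
We have $\sum_{M\in\cM_U}\kappa_2(M)\lessapprox q^{-(n-r)r'}$.
\end{lemma}
\begin{proof}
Write $M=RA$, where the $n\times n$ matrix $A$ has its rows in $U/qU$. The sum equals
\[
\E_R\,\E_{g\in\GL_n(\Z/q\Z)}\,e_q\bigl(\tr(N\T R(g-I))\bigr)\sum_Ae_q\bigl(\tr((g^{-1}-I)A)\bigr).
\]
The sum over $A$ is $q^{nr}$ if $g$ lies in $\mathcal P=\{g:ug\equiv u\text{ for all }u\in U\}$, and zero otherwise. The group $\mathcal P$ has index $\gg q^{nr-\ve}$. So the expression is
\[
\ll q^\ve\,\E_R\bigl|\E_{g\in\mathcal P}\,e_q(\tr(N\T Rg))\bigr|^2.
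\]
By positivity we may let $R$ run over all matrices modulo $q$. The average then becomes the proportion of $g\in\mathcal P$ with $(g-I)N\T\equiv0$. The matrices $g-I$ have density $\gg q^{-\ve}$ in the additive group $\{Z:UZ\equiv0\}\cong\M_{(n-r)\times n}(\Z/q\Z)$. In that group, the proportion with $ZN\T\equiv0$ is $\prod_{i\le r'}(\gcd(\nu_i,q)/q)^{n-r}$.
\end{proof}

Let $Q\ge1$. In the rest of this section, $\lessapprox$ also absorbs factors $Q^{O(1)}$. Let $\cS_U$ be the set of integer matrices $M$ of rank $r$, with rows in $U$ and $\|M\|\le QB$. Write $M'$ for the top $r'$ rows of $M$. Let $w(M')$ be the number of integer matrices of norm at most $QB$ which are congruent to $M'$ modulo $q$. Thus $w\ll Q^{O(1)}$.

\begin{lemma}\label{box}
For $j=1,2$,
\[
\sum_{M\in\cS_U}\kappa_j(M)\lessapprox\Bigl(\frac{(B/q)^r}{\det U}\Bigr)^{d-r'}\sum_{M\in\cM_U}w(M')\kappa_j(M).
\]
\end{lemma}
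\begin{proof}
Sort the elements of $\cM_U$ into classes, according to $M'$ and to the lattice $\mathfrak r\subset U$ generated by $qU$ and the rows of $M$. Two surjections from $(\Z/q\Z)^{d-r'}$ onto the same module differ by an automorphism. Apply this to the quotient of $\mathfrak r/qU$ by the rows of $M'$. It shows that each class is an orbit of the group of $\gamma\in\GL_d(\Z/q\Z)$ whose top $r'$ rows are those of $I_d$. By \eqref{sym}, $\kappa_j$ is constant on each class.

Since $d-r'\ge r$, a proportion $\gg q^{-\ve}$ of all $(d-r')$-tuples in $\mathfrak r/qU$ generate this group. So the class has $\gg q^{-\ve}(q^r\det U/\det\mathfrak r)^{d-r'}$ elements. If it contains the reduction of an element of $\cS_U$, then $\mathfrak r$ has $r$ independent vectors of length $O(QB)$. Hence $\mathfrak r$ has $\ll(QB)^r/\det\mathfrak r$ vectors of norm at most $QB$. So at most $O(w(M')((QB)^r/\det\mathfrak r)^{d-r'})$ elements of $\cS_U$ reduce into the class. Comparing the two counts proves the lemma.
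\end{proof}

\begin{proposition}\label{high}
Let $1\le r\le n$ and $(r,r')\ne(1,1)$. Then
\[
\sum_{\rank M=r,\ \|M\|\le QB}\kappa_1(M)\lessapprox q^{-n(d-1)/d}.
\]
If $r=1$ and $r'=0$, the sum is $\lessapprox q^{-n}$.
\end{proposition}
\begin{proof}
\emph{The case $r=1$, $r'=0$.} Write $M=mu$, with a column $m\in\Z^d$ and a primitive row $u\in\Z^n$. Put $\ell=\gcd(q,m)$. The proportion of $\Lambda$ containing $m$ is $\ll(\ell/q)^{d-n}$. The bound for matrix Ramanujan sums at the end of \cite[Section 5.3]{ELS} gives $K_0(\Lambda,M)\ll q^\ve(\ell/q)^n$. For given $u$ and $\ell$ there are $\ll(QB/(\ell|u|))^d$ choices of $m$. Summing over $u$ and $\ell$ gives $\lessapprox(B/q)^d=q^{-n}$.

\emph{The general case.} Lemma \ref{pos}(b) gives $\sum_{\|M\|\le QB}\kappa_0(M)\lessapprox1$. The series $\sum_U(\det U)^{r'-d}$ converges, because $d-r'>n$ \cite{Sc68}. So Cauchy's inequality and Lemmas \ref{ms} and \ref{box} bound our sum by $q^{-\beta(r,r')/2}$, where
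\[
\beta(r,r')=\frac{nr(d-r')}d+(n-r)r'=n(r+r')-rr'\Bigl(1+\frac nd\Bigr).
\]
We need $\beta\ge2n(d-1)/d$. This is clear if $r'=0$ and $r\ge2$. Since $\beta$ is symmetric and linear in each variable, it remains to check the corners of $[2,n]\times[1,n]$, for $n\ge2$. The values
\[
\beta(2,1)=3n-2-2n/d,\qquad \beta(n,1)=n^2(1-1/d)
\]
are large enough. If $n\ge3$, then $d\ge2n+1$ gives $n(d-n)\ge2(d-1)$, so
\[
\beta(2,n)\ge\beta(n,n)=n^2(1-n/d)\ge2n(d-1)/d.
\]
Only one case is left.

\emph{The case $n=r=r'=2$.} Now $U=\Z^2$, $B^2\ge q$ and $(B/q)^{2(d-2)}=B^{-4}$. For a unit $t$ modulo $q$, let $M^{(t)}$ be obtained from $M$ by multiplying the first row by $t$ and the first column by $\bar t$. By \eqref{sym}, $\kappa_1(M^{(t)})=\kappa_1(M)$. So in Lemma \ref{box} we may replace $w(Z)$ by $\bar w(Z)=\E_t\,w(Z^{(t)})$. Cauchy's inequality and Lemma \ref{ms} then bound our sum by $B^{-4}V^{1/2}$, where
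\[
V=\sum_{M\bmod q}\kappa_0(M)\bar w(M')^2\ll q^{-4}\sum_{R',A\in\M_2(\Z/q\Z)}\bar w(R'A)^2.
\]
We count the solutions of $R'A=Z$. For a subgroup $P\subset(\Z/q\Z)^2$ containing the rows of $Z$, at most $(\#P)^2$ matrices $A$ have row span $P$. For each of them there are $(q^2/\#P)^2$ choices of $R'$. The group $\Z/a\Z\times\Z/b\Z$ has $\sum_{i\mid a,\,j\mid b}\gcd(i,j)$ subgroups, so there are $\lessapprox\gcd(q,Z)$ choices of $P$. Therefore
\[
V\lessapprox\sum_{Z\bmod q}\gcd(q,Z)\,w(Z)\bar w(Z)\lessapprox\sum_{|z_{11}|,|z_{22}|\le QB}\gcd(q,z_{11},z_{22})\cdot\E_t\,\mathcal C(t)^2.
\]
Here $\mathcal C(t)$ is the number of points of norm at most $QB$ in the lattice $\{(x,x')\in\Z^2:x'\equiv tx\bmod q\}$.

The sum over $z_{11},z_{22}$ is $\lessapprox q+B^2\ll B^2$. Let $\lambda_t\ll\sqrt q$ be the first minimum of the lattice. Then $\mathcal C(t)\lessapprox B^2/q+B/\lambda_t$. A vector $v\ne0$ lies in at most $\gcd(q,v)$ of these lattices, so
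\[
\E_t\lambda_t^{-2}\lessapprox q^{-1}\sum_{0<|v|\ll\sqrt q}\gcd(q,v)|v|^{-2}\lessapprox q^{-1}.
\]
Hence $V\lessapprox B^6/q^2$, and our sum is $\lessapprox1/(Bq)=q^{-2(d-1)/d}$.
\end{proof}

We sum over dyadic $Q$, using \eqref{adm}. This bounds all the terms of $\Sigma_N(F)$ as Proposition \ref{propE2} requires, except those with $\rank M=\rank N=1$.

\section{Frequencies of rank one}\label{secR}
Let $r'=1$, and write $\nu=\nu_1$ and $K=K_N$. Each $M\in\Lambda^n$ of rank one can be written in exactly two ways as $mu$, with $m$ primitive in $\Lambda$ and $u\in\Z^n$ a nonzero row. We fix $u$ and apply a smooth dyadic partition to $|m|$. This leads to sums
\[
\Sigma(\phi,u)=\E_\Lambda\sum_{m\in\Lambda\text{ primitive}}\phi(\Lambda,m)K(\Lambda,mu).
\]
Here $\phi$ is a function on the pairs consisting of a lattice of covolume $B^d$ and a primitive vector. It is supported in $Y/2\le|m|\le2Y$, and $|\cD\phi|\le1$ for all $\cD$ of order at most $k_1$. By \eqref{adm}, the remaining part of $\Sigma_N(F)$ is
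\begin{equation}\label{dyadic}
\ll\sum_{Y=1,2,4,\dots}\ \sum_{u\ne0}(1+Y|u|/B)^{-k_1}\sup_\phi|\Sigma(\phi,u)|.
\end{equation}

\subsection{Reduction to dimension $d-1$}
Write $m=(h,m')$, where $h$ is the first coordinate. Let $\Sigma_h$ be the part of $\Sigma(\phi,u)$ with a given $h$. For $h\ne0$ write $h=h_0h_1$, where $h_1>0$ is the largest divisor of $h$ coprime to $q$. Put
\[
\omega_j(h)=\E_\Lambda\E_{m'\bmod q}\one_{m\in\Lambda}|K(\Lambda,mu)|^j,\qquad
\omega(h)=\E_\Lambda\E_{m'\bmod q^2h}\one_{m\in\Lambda\text{ primitive}}K(\Lambda,mu).
\]
Let $\bar\phi(m)$ be the mean of $\phi(\Lambda,m)$ over $\Lambda$, for the probability measure invariant under the stabilizer of $m$. This averaging commutes with $\SL_d(\R)$. So
\[
\psi(x)=\int_{\R^{d-1}}\bar\phi(Yx,Yx')\,dx'
\]
is supported in $[-2,2]$ and has bounded $\mathrm C^{k_1}$ norm. Put $\theta=\frac7{64}$ if $d=3$, and $\theta=0$ if $d\ge4$.

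\begin{lemma}\label{slice}
For $0<|h|\le2Y$,
\[
\Sigma_h=Y^{d-1}\Bigl(\omega(h)\psi(h/Y)+O\bigl(\omega_1(h)\,h_1^{-1/2+\theta+\ve}(1+Y/B)^d\bigr)\Bigr).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: coordinates.} Put $\tau=m'/h$, and let $\pi(v_1,v')=v'-v_1\tau$ be the projection along $m$. Then $\Lambda'=\pi(\Lambda)$ is a lattice in $\R^{d-1}$ of covolume $B^d/|h|$. The formula $\chi(\pi(v))=v_1/h$ defines a homomorphism $\chi:\Lambda'\to\R/\Z$. For fixed $h$, the triples $(\tau,\Lambda',\chi)$ parametrize the pairs $(\Lambda,m)$. Three subgroups of $\SL_d(\R)$ act simply in these coordinates.
\begin{enumerate}
\item[(i)] The map $(v_1,v')\mapsto(v_1,v'+v_1b)$ adds $b$ to $\tau$, and fixes $\Lambda'$ and $\chi$.
\item[(ii)] An element $g\in\SL_{d-1}(\R)$, acting on $v'$, gives $(g\tau,g\Lambda',\chi\circ g^{-1})$.
\item[(iii)] For a linear form $\lambda$ with $\lambda(m)=0$, the map $v\mapsto v+\lambda(v)m$ fixes $\tau$ and $\Lambda'$, and adds $\lambda(0,z)$ to $\chi(z)$.
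\end{enumerate}
Expand $\phi=\sum_{z\in\Lambda'}\phi_z(\tau,\Lambda')e(\chi(z))$, and let $\widehat\phi_z(x,\Lambda')$ be the Fourier transform in $\tau$. Let $|z|_\tau$ be the distance from $(0,z)$ to the line $\R m$. Integrate by parts using (i), and using (iii) with $|\lambda|=1/|m|$. This gives
\[
\widehat\phi_z(x,\Lambda')\ll(1+|x|)^{-d-1}\Psi(z),\qquad
\Psi(z)=\int_{|\tau|\le2Y/|h|}(1+|z|_\tau/Y)^{-d}\,d\tau.
\]
The function $\Psi$ is radial and nonincreasing. Up to a constant, $\pi$ stretches volumes in $m^\perp$ by $|m|/|h|\ll Y/|h|$. Hence
\begin{equation}\label{Psi}
\Psi(0)\ll(Y/|h|)^{d-1},\qquad\int\Psi\ll(Y/|h|)^{d-1}Y^d/|h|.
\end{equation}

The maps (i) with $b\in\Z^{d-1}$ permute the pairs $(\Lambda,m)$ in $\Sigma_h$, and they preserve $K$ by \eqref{sym}. Those with $b\in q^2\Z^{d-1}$ fix $\Lambda$. Poisson summation over $b$ therefore gives
\begin{equation}\label{poisson}
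\Sigma_h=|h|^{d-1}\,\E_\Lambda\E_{m'\bmod q^2h}\one_{m\in\Lambda\text{ primitive}}K(\Lambda,mu)
\sum_{x\in\Z^{d-1}}\sum_{z\in\Lambda'}\widehat\phi_z(x,\Lambda')\,e(x\tau+\chi(z)).
\end{equation}

\emph{Step 2: separating the moduli.} Write $m'=h_1a_0+q^2h_0a$, with $a_0$ modulo $q^2h_0$ and $a$ modulo $h_1$. Put $m_0=(h_0,a_0)$. Then $m\equiv h_1m_0\bmod q\Lambda$. So $m$ is a primitive vector of $\Lambda$ if and only if $m_0$ is one and $\gcd(a,h_1)=1$. Also $K(\Lambda,mu)=K(\Lambda,h_1m_0u)$ does not depend on $a$.

Let $\pi_0$ be the projection along $m_0$. Put $\Lambda_0=\pi_0(\Lambda)$ and $\alpha=q^2a/h_1$. Since $q\Z^{d-1}\subset\Lambda_0\subset h_0^{-1}\Z^{d-1}$, the point $\alpha$ runs over the elements of order $h_1$ in $\R^{d-1}/\Lambda_0$. We have $\pi(v)=\pi_0(v)-v_1\alpha$. Comparing covolumes gives $\Lambda'=\Lambda_0+\Z\alpha$.

For $z=\pi(v)$, the residue $c=v_1\bmod h_1$ is determined by $z\in-c\alpha+\Lambda_0$. The residue of $v_1$ modulo $h_0$ is determined by $z$ independently of $a$. Indeed $h_1z=\pi_0(\tilde v)$, where $\tilde v=h_1v-(0,v_1q^2a)\in\Lambda$ has first coordinate $h_1v_1$.

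Now replace $a$ by $ta$, with $t$ a unit modulo $h_1$. This fixes $\Lambda'$ and changes $c$ to $\bar tc$. So $e(x\tau+\chi(z))$ is a constant times $e_{h_1}(tq^2xa+\bar t\,\bar h_0c)$. By Weil's bound, its average over $t$ is
\begin{equation}\label{weil}
\ll h_1^{-1/2+\ve}\gcd(h_1,xa,c)^{1/2}.
\end{equation}
We weight the pairs $(\Lambda,m)$ in \eqref{poisson} by $|K(\Lambda,mu)|$. The weights have total mass at most $\omega_1(h)$. They are invariant under $\SL_{d-1}(\Z)$, acting as in (ii). So Lemma \ref{pos} applies in dimension $d-1$ to the lattices $\Lambda_0$ and $\Lambda_0+\Z\ell\alpha$.

\emph{Step 3: the terms with $z\ne0$.} If $\gcd(h_1,c)=\ell$, then $z\in\Lambda_0+\Z\ell\alpha$. This lattice has covolume $\ell B^d/|h|$. By Lemma \ref{pos}(a) and \eqref{Psi}, the weighted sum of $\Psi(z)$ over its nonzero points is
\[
\ll\omega_1(h)(Y/|h|)^{d-1}(Y/B)^d/\ell.
\]
Combine this with \eqref{weil} and sum over $\ell\mid h_1$ and $x$. The result fits in the error term.

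\emph{Step 4: the terms with $z=0$ and $x\ne0$.} We have $\E_{a\bmod h_1}\gcd(h_1,xa)^{1/2}\ll h_1^\ve|x|$. By \eqref{Psi} and \eqref{weil}, these terms also fit in the error term.

\emph{Step 5: the term $z=0$, $x=0$.} Put $G(\Lambda')=\widehat\phi_0(0,\Lambda')$. By (ii), its derivatives are obtained by replacing $\phi$ with $\cD\phi$, so they are $O((Y/|h|)^{d-1})$. The average of $G(\Lambda_0+\Z\alpha)$ over $\alpha$ is a Hecke operator, of cyclic type and index $h_1$, applied to $G$ at $\Lambda_0$. On functions of mean zero this operator has $L^2$ norm $\ll h_1^{-1/2+\theta+\ve}$; see \cite{COU} and \cite[Section 4]{ELS}. It commutes with derivatives. So by Lemma \ref{pos} we may replace $G$ by its mean, within the error term. Finally, $|h|^{d-1}$ times this mean is $\int\bar\phi(h,m')\,dm'=Y^{d-1}\psi(h/Y)$.
\end{proof}

\subsection{General moduli}\label{genmod}
We claim that
\begin{equation}\label{one}
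\Sigma(\phi,u)\lessapprox\gcd(q,u)^n(1+Y/B)^{d+1}(Y/q)^{d-1}.
\end{equation}
If $Y>q$, this follows from the bound $O((Y/B)^d)$ given by Lemma \ref{pos}(a). Assume that $Y\le q$.

Let $R_1$ be the first row of $R$. Writing $m\equiv RA$, we find that
\[
\omega_0(h)=q^{1-d}\,\E_R\#\{A\in(\Z/q\Z)^n:R_1A\equiv h\}\le q^{n-d}\,\E_R\gcd(q,R_1)\lessapprox q^{n-d}.
\]
On $\Lambda/q\Z^d$ the map $m\mapsto mu$ has fibres of size $\gcd(q,u)^n$. So Lemma \ref{ms} gives $\sum_{h\bmod q}\omega_2(h)\lessapprox\gcd(q,u)^nq^{2-d-n}$. Since $\omega_1^2\le\omega_0\omega_2$,
\begin{equation}\label{om1}
\sum_{h\bmod q}\omega_1(h)^2\lessapprox\gcd(q,u)^nq^{2-2d}.
\end{equation}

\emph{The term $h=0$.} For $m=(0,m')$, the quantity $\E_\Lambda\one_{m\in\Lambda}|K(\Lambda,mu)|$ depends only on $\ell=\gcd(q,m')$, by \eqref{sym}. The $m'$ with a given $\ell$ have density $\gg\ell^{1-d}$ modulo $q$. At most $O((Y/\ell)^{d-1})$ nonzero $m'$ with this $\ell$ have $|m'|\le2Y$. Hence $\Sigma_0\ll Y^{d-1}\omega_1(0)$, which is acceptable by \eqref{om1}.

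\emph{The error terms of Lemma \ref{slice}.} There are $O(q^\ve)$ possible values of $h_0$, so $\sum_{0<|h|\le2Y}h_1^{-1}\lessapprox1$. For $d\ge4$, Cauchy's inequality and \eqref{om1} show that these terms are acceptable.

For $d=3$ we have $n=1$, and $K$ is a normalized classical Kloosterman sum with arguments $\nu R_1$ and $uA$. As $h\equiv R_1A$, Weil's bound gives $\omega_1(h)\lessapprox q^{1/2-d}|h_0|^{1/2}$. Since $B^{1/2+\theta}\le q^{1/2}$, we get
\[
\sum_{0<|h|\le2Y}\omega_1(h)h_1^{-1/2+\theta}\lessapprox q^{1/2-d}Y^{1/2+\theta}\le q^{1-d}(1+Y/B).
\]

\emph{The main terms.} Put $\omega^u(h)=\E_\Lambda\E_{m'\bmod q}\one_{m\in\Lambda}K(\Lambda,mu)$. M\"obius inversion gives $\omega(h)=\sum_{j\mid h}\mu(j)j^{1-d}\omega^{ju}(h/j)$. So the main terms add up to
\begin{equation}\label{mob}
Y^{d-1}\sum_{j\le2Y}\mu(j)j^{1-d}\sum_{h\ne0}\omega^{ju}(h)\psi(jh/Y).
\end{equation}
We have $\one_{m\in\Lambda_R}e_q(uC_Rm)=q^{n-d}\sum_{x\bmod q,\ xR\equiv u}e_q(xm)$. Averaging over $m'$ leaves only $x=(t,0,\dots,0)$, and so
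\[
\omega^u(h)=q^{n-d}\sum_{t\bmod q}c_u(t)e_q(th),\qquad c_u(t)=\E_R\,e_q(\nu R_{11})\one_{tR_1\equiv u}.
\]
The congruence forces $\gcd(q,t)\mid u$. Hence $c_u(t)\ll q^{-n}\gcd(q,u)^n$. By Poisson summation,
\begin{equation}\label{dual}
\sum_{h\in\Z}\omega^u(h)\psi(h/Z)=q^{n-d}Z\sum_{t\in\Z}c_u(t)\widehat\psi(-tZ/q).
\end{equation}
For $Z\le q$ this is $\ll q^{1-d}\gcd(q,u)^n$, and so is $\omega^u(0)$. Also $\sum_jj^{1-d}\gcd(q,j)^n\ll q^\ve$. So \eqref{mob} is acceptable, and \eqref{one} is proved.

Finally,
\[
\sum_{u\ne0}\gcd(q,u)^n(1+Y|u|/B)^{-k_1}\ll q^\ve\min\bigl((B/Y)^n,(B/Y)^{k_1}\bigr).
\]
Since $n<d-1$, it follows that \eqref{dyadic} is $\lessapprox(B/q)^{d-1}=q^{-n(d-1)/d}$. This proves the first part of Proposition \ref{propE2}.

\subsection{Prime moduli, with $n=1$}
Let $n=1$, $d\ge4$ and $q=p$. By \eqref{one}, the terms of \eqref{dyadic} with $Y|u|\ge p/2$ contribute $\lessapprox p^{-1}$. The same is true of all terms if $p\mid\nu$, because $\lessapprox$ absorbs a factor $\nu$. So assume that $Y|u|<p/2$ and $p\nmid\nu$.

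Then $mu\not\equiv0$, so Weil's bound gives $K\ll p^{-1/2}$. Also $h_1=|h|$ and $\omega_1(h)\ll p^{1/2-d}$ for $0<|h|\le2Y$. So $\Sigma_0$ and the error terms of Lemma \ref{slice} contribute $\lessapprox(1+Y/B)^d(Y/p)^{d-1/2}$.

In \eqref{mob} we have $p\nmid ju$. Hence $c_{ju}(t)=0$ if $p\mid t$, and otherwise
\[
c_{ju}(t)=\frac{p^{d-1}}{p^d-1}\,e_p(\nu ju\bar t).
\]
In particular $\omega^{ju}(0)\ll p^{-d}$, so the term $h=0$ may be included. By \eqref{dual}, the $j$th term of \eqref{mob} is then
\[
\ll X^{-d}\Bigl|\sum_{p\nmid t}e_p(\nu ju\bar t)\widehat\psi(-t/X)\Bigr|,\qquad X=jp/Y.
\]
For all $x\ge1$, the sum of $e_p(a\bar t)$ over $1\le t\le x$, $p\nmid t$, is at most $\cK(p)|a|x^{1/2}+p^{-1/2}x^{5/2}$ in absolute value. Indeed, the second term exceeds the trivial bound when $x>p^{1/3}$. Partial summation and summation over $j$ now give
\[
\Sigma(\phi,u)\lessapprox\cK(p)|u|(1+Y/B)^d(Y/p)^{d-1/2}+p^{-1/2}(Y/p)^{d-5/2}.
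\]
Insert this in \eqref{dyadic}, and use $B/p=p^{-1/d}$ and $d\ge4$. The result is $\lessapprox\cK(p)p^{-1+1/(2d)}$. This completes the proof of Proposition \ref{propE2}.\qed

\begin{lemma}\label{Kavg}
We have $\sum_{p\le P}\cK(p)^2\ll P^{1+\ve}$.
\end{lemma}
\begin{proof}
We may restrict to $a\le P$. By reciprocity, $e_p(a\bar t)=e(-a\bar p/t)+O(a/(pt))$, where $\bar p$ is now an inverse modulo $t$. The error is negligible.

Let $g=\gcd(t,t')$ and $l=tt'/g$. Consider the sum of $e(a\bar v/t'-a\bar v/t)$ over the integers $v\le P$ coprime to $l$. A complete period gives a Ramanujan sum, of size at most $\gcd(l,a(t-t')/g)\le ag$. So the sum is $\ll Pag/l+l$. For $X\le P^{1/3}$ and any family of disjoint intervals $J\subset[1,X]$, it follows that
\[
\sum_J\sum_{v\le P}\Bigl|\sum_{t\in J,\ (t,v)=1}e(-a\bar v/t)\Bigr|^2\ll\sum_{t,t'\le X}\Bigl(\frac{Pag}l+l\Bigr)\ll aXP^{1+\ve}.
\]
Every interval $[1,x]$ is a union of $O(\log P)$ dyadic intervals. So the maximum over $x\le X$ costs only a factor $(\log P)^2$. Divide by $a^2X$, and sum over $a\le P$ and dyadic $X$.
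\end{proof}

\section{Proof of the upper bounds}\label{secP}
\begin{proof}[Proof of Theorem \ref{thmA}]
Let $S_k(f)\le1$ and $d\ge4$. By \eqref{E12} and Proposition \ref{propE2}, $E_1+E_2\ll q^{-\eta+\ve}$. In \eqref{split} write $\Phi=I(f)+P_1\Phi+P_2\Phi+P'\Phi$. The projections and $T_q$ commute with derivatives. So Sobolev's inequality turns the bounds of Lemma \ref{norms} into pointwise bounds at $\Z^d$. Thus $P'\Phi$ contributes $O(q^{-\eta+\ve})$. So does $P_2\Phi$, unless $|2n-d|=1$.

By Proposition \ref{eis}, $P_1\Phi$ contributes the sum in \eqref{expansion}, with $W_f=W_1$. Put $y=q^{n/d}/\ell$. Then
\[
\varrho_q(\ell)\ll(\ell/q)^n=q^{-n(d-n)/d}y^{-n}.
\]
So this sum is $\ll q^\ve\Delta(q)$.

It remains to treat $P_2\Phi$ when $|2n-d|=1$. Then $n_*\ge2$. Suppose that the first two rows of $R$ generate a group isomorphic to $\Z/a\Z\times\Z/b\Z$, where $a\mid b\mid q$. The columns of these two rows then generate a subgroup of $(\Z/q\Z)^2$ of the same type. There are $\ll q^\ve b/a$ such subgroups. So the proportion of such $R$ is $\ll q^{-2n+\ve}(ab)^nb/a$. By Proposition \ref{eis}, they contribute
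\begin{equation}\label{ranktwo}
\ll q^{-2n+\ve}a^{n-1}b^{n+1}\bigl(q^{2n/d}/(ab)\bigr)^\sigma
\end{equation}
for any $\sigma\in[1+\Theta,d-1-\Theta]$. The endpoints are allowed because of the factor $q^\ve$.

If $d=2n+1$, take $\sigma=n+1$. This gives $q^{-\eta+\ve}$, and completes the proof of \eqref{expansion}.

If $d=2n-1$ and $\sigma\le n+1$, then \eqref{ranktwo} is $\ll q^{-n_*+\sigma/d+\ve}a^{n_*-\sigma}$. For $a\le q^{n_*/d}$ take $\sigma=n_*\Theta'$, which is at least $1+\Theta$ by the definition of $\Theta'$. We get at most $q^{-n_*+n_*\Theta'/d+\ve}a^{n_*-\Theta'}$. Apart from $q^\ve$, this is the term $\ell=q/a$ in $\Delta(q)$. For $a>q^{n_*/d}$ take $\sigma=n$. We get at most $q^{-n_*+1/d+\ve}$, which is at most $q^\ve\Delta(q)$ by \eqref{Delta}. This proves \eqref{mainbound}.

For $d=3$, the terms $E_1$, $E_2$ and $T_qP_1\Phi(\Z^d)$ are $O(q^{-2/3+\ve})$. Lemma \ref{norms}(a) handles $P'\Phi$.
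\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
For $n\ge2$, insert $\Delta(p)=p^{-n_*(1-\Theta'/d)}$ in \eqref{mainbound}. For $n=1$, the proof above and the second part of Proposition \ref{propE2} give
\[
\cE_k(p)\ll p^\ve\bigl(p^{-1+\Theta/d}+p^{-1+\theta_*}+\cK(p)p^{-1+1/(2d)}\bigr).
\]
We have $\theta_*<1/(2d)\le\Theta/d$. By Lemma \ref{Kavg}, $\cK(p)\le p^\ve$ outside a thin set.
\end{proof}

\section{Optimality for prime moduli}\label{secO}
We prove Theorem \ref{thmB}(b). A different mechanism operates in each of three ranges.

\subsection{The case $2\le n<d/2$}
Fix a nonzero smooth radial function $\psi\ge0$ supported in $\frac12\le|w|\le1$. Let $\xi_1$ be the first row of $\xi$, and put
\[
\Psi(L^*)=\sum_{w\in L^*}(1+|w|^2)^{-d},\qquad
f(T;L,\xi)=\frac{e(T_{12})}{\Psi(L^*)}\sum_{w\in L^*}\psi(w)e(\xi_1w).
\]
All derivatives of $\Psi$ and of the last sum are $O(\Psi)$. So $f$ has bounded derivatives of all orders, and $I(f)=0$. We show that $\cA_p(f)\gg p^{-n(d-1)/d}$ for all large $p$. We have
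\[
\cA_p(f)=\E_\Lambda\Psi(\Lambda/B)^{-1}\sum_{m\in\Lambda}\psi(m/B)K,\qquad K=\E_{x,y}\,e_p(x_1+y(m)).
\]
Here $x$ is the second column of $R$, and $y$ is the first row of $C_R$. The pair $(x,y)$ is uniformly distributed over the nonzero $x\in V=\Lambda/p\Z^d$ and nonzero $y\in V^*$ with $y(x)=0$.

For fixed $x$, the average of $e_p(y(m))$ is $1$ if $m\in\F_px$, and $-1/(p^{n-1}-1)$ otherwise. Note that $0<|m|<p$. If the first coordinate vanishes on $V$, we find $K=-1/(p^n-1)$. This happens for a proportion $O(p^{-n})$ of all $\Lambda$. In all other cases
\[
K=\frac{p^{n-1}(p\one_{m_1=0}-1)+1}{(p^{n-1}-1)(p^n-1)}.
\]
It follows that
\[
\cA_p(f)=(1+o(1))p^{1-n}\,\E_\Lambda\frac{\mathcal N(\Lambda)}{\Psi(\Lambda/B)}+O(p^{-n}),\qquad
\mathcal N(\Lambda)=\sum_{m\in\Lambda,\ m_1=0}\psi(m/B).
\]
We have $\E_\Lambda\mathcal N\asymp p^{n-d}B^{d-1}=1/B$. We claim that $\E_\Lambda(\mathcal N\Psi)\ll1/B$. Cauchy's inequality then gives $\E_\Lambda(\mathcal N/\Psi)\gg1/B$, and hence $\cA_p(f)\gg p^{1-n}/B=p^{-n(d-1)/d}$.

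To prove the claim, note that $\Psi(\Lambda/B)\ll\#\{\tilde m\in\Lambda:|\tilde m|\le B\}$. The pairs $(m,\tilde m)$ that are independent modulo $p$ contribute $\ll p^{2(n-d)}B^{2d-1}=1/B$. For dependent pairs we have $m_1=\tilde m_1=0$. They give $(d-1)\times2$ matrices with entries at most $B$ and rank one modulo $p$. By the theorem of \cite[Section 8.2]{ELS}, the number of these is $\ll B^{d-1}+B^{2(d-1)}p^{2-d}\ll B^{d-1}$. Each such pair lies in a proportion $\ll p^{n-d}$ of all $\Lambda$. This proves the claim.

\subsection{The case $n=d/2$}
From now on we take $f(T;L,\xi)=\Phi(L)$ with $\Phi\in\mathrm C_c^\infty(X_d)$. Then $\cA_p(f)=T_p\Phi(\Z^d)$. Translating $\Phi$, we may replace $\Z^d$ by any $L_0\in X_d$.

Let $d=2n$, and choose $\Phi$ and $L_0$ with $P_2\Phi(L_0)\ne0$. By Proposition \ref{eis}, $P_1\Phi$ contributes $O(p^{-n+1/2+\ve})$. Lemma \ref{norms}(c) then gives
\[
p^{n-1}\Bigl(T_p\Phi(L_0)-\int\Phi\Bigr)\to P_2\Phi(L_0)\ne0.
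\]

\subsection{The cases $n=1$ and $n>d/2$}
We use Landau's method. Define $r,\alpha,\sigma_0,\gamma$ by the table below. In each case $\sigma_0$ is an edge of the strip \eqref{strip}, and $\vartheta^*=\gamma-\alpha\sigma_0$.
\[
\begin{array}{l|cccc}
&r&\alpha&\sigma_0&\gamma\\\hline
n=1&1&1/d&\Theta&1\\
n>d/2,\ (d,n)\ne(5,3)&1&-(d-n)/d&d-\Theta&0\\
(d,n)=(5,3)&2&1/5&1+\Theta&2
\end{array}
\]
Let $\delta>0$ be small in terms of $d$, $\vartheta$ and $\mathcal T$. Choose a zero $\rho$ of $\zeta$ with $\re\rho\ge\frac12$ and $\re\rho>\Theta-\delta/2$. Put $s_0=r-1+\rho$.

\emph{Choice of the test function.} Write $E(L,s)=E_r(L,1,s)$. At a non-real point where $E$ is holomorphic, it is not identically zero in $L$. Indeed, its constant term along the Borel subgroup is a combination of distinct characters, one of which has coefficient $1$ \cite{La}. By Lemma \ref{cont}, this applies at $d-s_0$.

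Let $\zeta^*(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$. The function $E(L,s)\prod_{j=0}^{r-1}\zeta^*(s-j)$ is invariant under $(L,s)\mapsto(L^*,d-s)$ \cite{Ko,Maa}. The product of zeta factors vanishes at $s_0$ but not at $d-s_0$. So $E$ has a pole at $s_0$.

If $\Phi$ is $\SO(d)$-invariant, then \eqref{Gr} reduces to a nonzero multiple of $E(L_0,s)\int\Phi\,E(\cdot,d-s)$. We can therefore choose $\Phi$ and $L_0$ so that $G_r$ has a pole at $s_0$, if $\alpha>0$, or at $d-s_0$, if $\alpha<0$. This pole lies at distance less than $\delta/2$ from the line $\re s=\sigma_0$.

If $2n=d+1$ we also arrange that $P_{3-r}\Phi=0$. The infinitesimal characters of the series $E_{3-r}(\cdot,\varphi,s)$, $s\in\C$, form a Zariski closed curve. For non-real $s$, the infinitesimal character of $E_r(\cdot,\varphi,s)$ is not on that curve, since its imaginary parts have multiplicities $r$ and $d-r$. So some central element of the enveloping algebra annihilates all the $E_{3-r}$, and acts by a nonzero scalar on $E_r$ at $s_0$ and at $d-s_0$. Apply its transpose to $\Phi$. The pole of $G_r$ survives.

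\emph{The contradiction.} By Lemma \ref{norms}(b), Proposition \ref{eis} and $\theta_*<n_*/(2d)$,
\begin{equation}\label{dominant}
T_p\Phi(L_0)-\int\Phi=c_pW_r(p^\alpha)+O(p^{-\vartheta^*-\delta}),\qquad c_p\asymp p^{-\gamma}.
\end{equation}
In the three rows of the table, the term displayed comes from $\iota_1=1$, $\iota_1=p$ and $\iota_2=p$ respectively. For $r=1$, the other value of $\iota_1$ contributes $O(p^{-(d-n_*)(1-\Theta/d)+\ve})$. For $r=2$, the values $\iota_2=1$ and $\iota_2=p^2$ contribute $O(p^{-12/5+\ve})$.

Suppose that the left side of \eqref{dominant} is $O(p^{-\vartheta})$ for $p\notin\mathcal T$. Then $w(x)=W_r(x^\alpha)$ satisfies $w(p)\ll p^{\alpha\sigma_0-\delta}$ for those $p$. By Hoheisel's theorem \cite[Chapter 10]{IK}, the interval $[x,x+x^{1-\delta}]$ contains $\gg x^{1-\delta}/\log x$ primes when $x$ is large. One of them is outside $\mathcal T$. Proposition \ref{eis} gives $w'(x)\ll x^{\alpha\sigma_0-1+\delta/2}$. Hence $w(x)\ll x^{\alpha\sigma_0-\delta/2}$ for all $x\ge1$.

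By Mellin inversion,
\[
G_r(s)=|\alpha|\int_0^\infty w(x)x^{-\alpha s}\,\frac{dx}x.
\]
Our bound for $x\ge1$, together with Proposition \ref{eis} for $x\le1$, continues $G_r$ holomorphically across $\re s=\sigma_0$ to a distance $\delta/(2|\alpha|)\ge\delta/2$. This contradicts the existence of the pole, and Theorem \ref{thmB} is proved.\qed

\end{document}
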